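\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title{Taut foliations and cyclic branched covers of positive arborescent knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a knot bounding a tree plumbing of unknotted annuli that are all twisted in the same direction. We prove that the $n$-fold cyclic branched cover of $K$ has a co-orientable taut foliation for every $n\geq 6$. This bound depends neither on the genus nor on the amount of twisting, and it is sharp. It follows that a cyclic branched cover of a genus one two-bridge knot has a co-orientable taut foliation exactly when it is not an $L$-space.
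\end{abstract}

\maketitle

\section{Introduction}

Much current work on $3$-manifolds is guided by the following conjecture, which ties together foliations, Floer homology and orderings of groups.

\begin{conjecture}[$L$-space conjecture \cite{BGW,Ju}]\label{conj}
Let $Y$ be an irreducible oriented rational homology sphere. If one of the following holds, then all three do:
\begin{enumerate}
\item $Y$ has a co-orientable taut foliation;
\item $Y$ is not an $L$-space;
\item $\pi_1(Y)$ is left-orderable.
\end{enumerate}
\end{conjecture}

The conjecture is a theorem for graph manifolds \cite{BC,HRRW}, and (1) always implies (2) \cite{OS1,Bow,KR}.

The cyclic branched covers $\Sigma_n(K)$ of knots are a standard testing ground. Gordon and Lidman \cite{GL} settled the case of torus knots. They also found taut foliations on the covers of one family of two-bridge knots, for degrees subject to a divisibility condition. For fibered hyperbolic knots with non-zero fractional Dehn twist coefficient, the work of Roberts \cite{Ro} and Honda--Kazez--Mati\'c \cite{HKM} gives taut foliations in all large degrees. When the knot is strongly quasipositive of genus $g$, it suffices that $n\geq 4g-2$ \cite{BH}. For these knots $\pi_1(\Sigma_n(K))$ is left-orderable for all $n\geq2$ \cite{BGH}.

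Less is known when $K$ is not fibered. Boileau, Boyer and Gordon \cite{BBG} showed that if $K$ is strongly quasipositive, then $\Sigma_n(K)$ is not an $L$-space once $n$ exceeds a bound determined by the Alexander polynomial. For monic polynomials $n\geq6$ suffices, and they ask for analogues of their results for taut foliations. In general their bound is not uniform. For the two-bridge knot $K_{[2\ell,-2k]}$ with $k,\ell\geq 1$, in the notation of \cite{GL}, it is about $2\pi\sqrt{k\ell}$. The degrees in which these knots are known to have left-orderable covers also grow with the twisting \cite{Hu,Tr,Tu}. Already for $5_2=K_{[4,-2]}$ both methods start at $n=9$, whereas the covers of degree at most $5$ are $L$-spaces.

We call a knot \emph{positive arborescent} if it bounds a plumbing of unknotted annuli along a tree with at least one edge, where each annulus has a non-zero number of full twists and all twists have the same handedness. Up to mirroring these knots are strongly quasipositive \cite{Ru}. They are fibered only when every annulus is a Hopf band. Our main result is the following.

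\begin{theorem}\label{main}
Let $K$ be a positive arborescent knot. Then $\Sigma_n(K)$ has a co-orientable taut foliation for every $n\geq6$. In particular $\Sigma_n(K)$ is not an $L$-space.
\end{theorem}

When the tree is a path we get the special alternating two-bridge knots.

\begin{corollary}\label{cor1}
Let $K=K_{[2a_1,-2a_2,\dots,2a_{2g-1},-2a_{2g}]}$ with all $a_i\geq1$. Then $\Sigma_n(K)$ has a co-orientable taut foliation for every $n\geq 6$.\qed
\end{corollary}

In genus one the bound is sharp for every knot of the family, and we obtain the equivalence of (1) and (2) in all degrees.

\begin{corollary}\label{cor2}
Let $K$ be a genus one two-bridge knot and let $n\geq2$. The following are equivalent:
\begin{itemize}
\item $\Sigma_n(K)$ has a co-orientable taut foliation;
\item $\Sigma_n(K)$ is not an $L$-space;
\item $n\geq6$ and, up to mirroring, $K=K_{[2\ell,-2k]}$ with $k,\ell\geq1$.
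\end{itemize}
\end{corollary}

\begin{remark}
We do not address left-orderability, nor the degrees $3,4,5$ in higher genus. Our foliations are $C^0$ with smooth leaves, and we do not claim that they are invariant under the deck group.
\end{remark}

\textbf{The method.} We describe $\Sigma_n(K)$ by surgery on curves in the pages of a trivial open book, so that an annulus with $a$ twists contributes one $a$-th of a Dehn twist. We then add discs to the pages to form a branched surface. Such a fractional twist moves only a small part of a bundle of parallel arcs, but it always moves the rightmost arc. We follow that arc and let the others end on a page. The arcs we follow then turn as they do for the trefoil, whose monodromy has order six, however large $a$ is.

Adding discs to fibers is a technique of Roberts \cite{Ro}. Santoro \cite{Sa} combined it with drilling out twisting circles in order to treat infinite families of two-bridge links. We rely on Li's laminar branched surfaces \cite{Li1,Li2}. In one case we add the boundary torus to the branched surface, a device akin to those of Delman--Roberts \cite{DR} and Dunfield \cite{Du}.

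\medskip
\textbf{Structure of the paper.} Section \ref{sec:back} gives the surgery description and a flat structure on the page. Section \ref{sec:fol} proves Theorem \ref{main}. We recall the results we need in Section \ref{sub:back} and derive a criterion in Section \ref{sub:crit}. In Sections \ref{sub:constr}--\ref{sub:track} we build a branched surface and verify the criterion. Section \ref{sec:L} deals with $L$-spaces and proves Corollary \ref{cor2}.

\section{Background on arborescent knots}\label{sec:back}

Let $K$ be positive arborescent, with tree $\Gamma$, and let $a_v\geq1$ be the number of twists of the annulus at the vertex $v$. Let $S$ be the plumbed surface, regarded as an abstract surface, and let $c_v\subset S$ be the cores of the annuli. Since $S$ has minimal genus \cite{Ga2}, the knot $K$ is non-trivial. We divide the vertices of $\Gamma$ into \emph{horizontal} and \emph{vertical} ones, so that each edge has one end of each kind.

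\begin{lemma}\label{surgery}
Up to mirroring, the exterior of $K$ is obtained from $S\times(\R/2\Z)$ by surgery on the curves $c_v\times\{\frac12\}$, for $v$ horizontal, and $c_v\times\{\frac32\}$, for $v$ vertical. The coefficients are $-a_v$ with respect to the page framing, and the meridian of $K$ is $\{\mathrm{pt}\}\times(\R/2\Z)$.
\end{lemma}

\begin{proof}
The open book with annular page and trivial monodromy is $S^1\times S^2$. Surgery with coefficient $-a$ on the core of a page turns it into $S^3$, and turns any other page into an unknotted annulus with $a$ full twists.

The Murasugi sum of two open books has as monodromy the composition of the two monodromies. Moreover, the summing balls can be chosen to miss half of the pages of the first open book and the complementary half of the pages of the second \cite{Ga2,Et}. Surgeries in these pages commute with the sum. Adding one leaf of $\Gamma$ at a time, we obtain the statement with the curves $c_v$ at some levels in $(0,2)$.

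Only the order of the levels of adjacent vertices matters, and this order is an orientation of $\Gamma$. Moving a curve across the level $0$ does not change the exterior, and it turns a source of $\Gamma$ into a sink or conversely. Any two orientations of a tree are related by such moves, so we may use the stated levels.
\end{proof}

Let $C$ be an annular neighbourhood of $c_v$. Surgery on the core of $C\times[0,1]$ gives a solid torus $W$, whose meridian can be drawn as follows. Take $a_v$ parallel spanning arcs in $C\times\{0\}$ and the vertical segments over their endpoints. In $C\times\{1\}$, join the initial point of each arc to the final point of the next one. Seen while walking along the arcs, ``next'' means to the right for all $v$ or to the left for all $v$, because the coefficients have the same sign. We orient $S$ so that it means to the right.

We now put a flat structure on $S$. As $\Gamma$ is a tree, the cores can be oriented so that horizontal ones meet vertical ones positively. Take a unit square for each of the $N$ edges of $\Gamma$. Glue right sides to left sides following the horizontal cores, and top sides to bottom sides following the vertical cores. The result is a closed translation surface, and $S$ is obtained from it by removing a small disc around each vertex.

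Since $\partial S$ is connected there is a single vertex, of angle $2\pi N$. We give $\partial S$ the counterclockwise angular coordinate $\theta\in\R/2\pi N\Z$. For a primitive vector $u\in\Z^2$, the saddle connections with holonomy $u$ give $N$ disjoint oriented arcs in $S$, the \emph{arcs of direction $u$}. Their initial points are spaced $2\pi$ apart.

The arcs of direction $(1,0)$ cut $S$ into \emph{horizontal cylinders}, one for each horizontal vertex $v$. The cylinder of $v$ has core $c_v$ and consists of $\deg v$ squares. \emph{Vertical cylinders} are defined in the same way.

\section{Taut foliations}\label{sec:fol}

\subsection{Background}\label{sub:back}

We refer to \cite{GO,Li1} for branched surfaces and to \cite{Ga1} for sutured manifolds. Let $B$ be a co-oriented branched surface in a compact oriented $3$-manifold $M$, with fibered neighbourhood $N(B)$. Along the branch locus two sheets merge into one, and the \emph{cusp direction} points into the merged sheet. An \emph{outlet} of a sector is an arc of the branch locus in its boundary along which the cusp direction points out of the sector. A \emph{sink disc} is a disc sector, possibly meeting $\partial M$, that has no outlet.

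The \emph{regions} of $B$ are the components of $M\setminus\operatorname{int}N(B)$. If $\partial M\setminus\partial B$ consists of bigons, each region is a sutured manifold. Its horizontal boundary is $R_-\cup R_+$, where the co-orientation points inwards along $R_-$. The \emph{dual graph} of $B$ has a vertex for each region and an edge for each sector, directed by the co-orientation.

The branched surface $B$ is \emph{laminar} if the following hold \cite{Li1,Li2}:
\begin{itemize}
\item its regions are irreducible and contain no monogons, and $\partial M\setminus N(B)$ is incompressible in them;
\item its horizontal boundary is incompressible and $\partial$-incompressible in the regions, and has no sphere or properly embedded disc component;
\item it has no trivial bubble (a certain kind of region that is a ball);
\item it contains no Reeb branched surface (these carry a torus or annulus that cuts off a solid torus);
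\item it has no sink disc.
\end{itemize}

\begin{theorem}[Li]\label{Li}
Let $B\subset M$ be laminar.
\begin{enumerate}
\item[(a)] \cite{Li1} If $M$ is closed, then $B$ fully carries an essential lamination.
\item[(b)] \cite{Li2} Let $M$ be irreducible with boundary an incompressible torus, and let $\partial M\setminus\partial B$ consist of bigons. Suppose that $\partial B$ fully carries a family of curves of slope $\mu$, and that $B$ carries no torus bounding a solid torus in $M(\mu)$. Then $B$ fully carries a lamination whose boundary consists of curves of slope $\mu$. Capping these curves with meridian discs gives an essential lamination of $M(\mu)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Gabai {\cite[Theorem 4.2]{Ga1}}]\label{Gabai}
Let $X$ be a connected taut sutured manifold with annular sutures and $H_2(X,\partial X)\neq0$. Then $X$ has a co-oriented foliation that is tangent to $R_\pm$ and restricts to a suspension on each suture. Every leaf meets a closed transversal or a transverse arc from $R_-$ to $R_+$.
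\end{theorem}

\subsection{A criterion}\label{sub:crit}

\begin{proposition}\label{crit}
Let $M$ be irreducible with boundary an incompressible torus $T$, and let $\mu$ be an oriented slope on $T$. Let $B\subset M$ be a co-oriented branched surface such that $T\setminus\partial B$ consists of bigons. Assume that:
\begin{enumerate}
\item every region is a solid torus with two sutures, which are homotopically non-trivial in the solid torus;
\item the dual graph is strongly connected;
\item every sector has an outlet;
\item the oriented train track $\tau=\partial B$ carries closed curves $U$ and $Z$ with $U\cdot\mu<0<Z\cdot\mu$.
\end{enumerate}
Then $M(\mu)$ has a co-orientable taut foliation.
\end{proposition}

\begin{proof}
We first check that (1)--(3) make $B$ laminar. By (1) the regions are irreducible and are not balls, and the horizontal boundary consists of incompressible annuli. The co-orientation rules out monogons. It also forces a $\partial$-compressing disc to meet a bigon in an arc with both ends on one side, so $\partial$-incompressibility follows from incompressibility.

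By (2), each sector meets a closed curve that is positively transverse to $B$. Hence no connected surface carried by $B$ separates. This excludes Reeb branched surfaces, as well as carried tori that bound in $M(\mu)$. By (3) there are no sink discs. The same reasoning applies to a closed branched surface satisfying (1)--(3).

\smallskip
\emph{Finding a lamination.} Every closed path carried by $\tau$ is homologically non-trivial. Otherwise it lifts to a closed path in the universal cover of $T$, and we find a smooth disc tiled by bigons, which is impossible by an index count. Splitting $U$ and $Z$ into simple cycles, we may assume that both are simple. There are two cases.

\emph{Case 1: $[U]$ and $[Z]$ are linearly independent.} A path that starts at any branch and runs forwards or backwards eventually closes up in an essential cycle. That cycle meets $U\cup Z$. Since $U$ and $Z$ intersect, $\tau$ is strongly connected, and so it has a positive system of integer weights.

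By (4), we can add multiples of $U$ and $Z$ to make the class of this system a non-zero multiple of $\mu$. Thus $\tau$ fully carries curves of slope $\mu$. Theorem \ref{Li}(b) gives a co-oriented essential lamination $\Lambda$ in $M(\mu)$.

\emph{Case 2: $[U]$ and $[Z]$ are dependent.} Then $[Z]=-[U]$. The two curves are disjoint, since otherwise their union would be a null-homologous carried path. They cut $T$ into two annuli. One of them, $A_+$, lies on the positive side of both curves, and the other, $A_-$, lies on the negative side of both.

Co-orient $A_+$ into $M$ and $A_-$ out of $M$. Smooth $\widehat B=B\cup T\subset M(\mu)$ according to the co-orientations. Along $U$ and $Z$, the sheet of $B$ splits into $A_+$ and $A_-$. Along the other branches of $\tau$, the sheet of $B$ merges into $T$.

Each bigon becomes part of the horizontal boundary of the region it faces, so the old regions are unchanged as sutured manifolds. The only new region is the filling solid torus. Its sutures are $U$ and $Z$, which are not meridians. So (1) holds for $\widehat B$. The new vertex of the dual graph has both incoming and outgoing edges, so (2) holds.

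The sectors of $B$ keep their outlets, and the new sectors are the bigons. A bigon in $A_+$ has a side along which the co-orientation of $\tau$ points out of it. This side contains no branch of $U\cup Z$. Along it the bigon merges with a sheet of $B$ and continues into the neighbouring bigons, so this side provides an outlet. The argument for $A_-$ is symmetric. Hence (3) holds, and Theorem \ref{Li}(a) gives a co-oriented essential lamination $\Lambda$ in $M(\mu)$.

\smallskip
\emph{Filling it in.} After thickening leaves, we may assume that $\Lambda$ contains the horizontal boundary of the regions. The complement of $\Lambda$ then consists of the regions and of an $I$-bundle attached to their sutures. In Case 1 this $I$-bundle includes the parts of the filling solid torus that lie between meridian discs. We absorb into the $I$-bundle those regions that are products.

Let $X$ be the union of the remaining regions and of the compact components of the $I$-bundle adjacent to them. None of these components is a bundle over a disc. Otherwise the complement of $\Lambda$, which is irreducible, would contain a punctured lens space. So $X$ decomposes along product annuli into taut pieces, and it is taut by \cite[Lemma 3.12]{Ga1}.

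We foliate $X$ using Theorem \ref{Gabai}. The components of the $I$-bundle that are still attached to $X$ have non-compact base. The boundary loops of such a base belong to a free basis of its fundamental group, so the foliation extends over these components transversely to the fibers. We foliate the remaining components as products.

Each complementary component of $\Lambda$ has one lower and one upper boundary leaf, and these are joined by a positive transversal. By (2), it follows that there is a positive transversal from any leaf of $\Lambda$ to any leaf of $\Lambda$. Every other leaf meets either a closed transversal or a transverse arc with ends on $\Lambda$, and such an arc can now be closed up. The foliation is therefore taut.
\end{proof}

\subsection{Constructing the branched surface}\label{sub:constr}

Fix $n\geq6$. Theorem \ref{main} is known for the trefoil \cite[Theorem 1.2]{GL}, so \emph{we assume from now on that $K$ is not a trefoil}. Let $M$ be the $n$-fold cyclic cover of the exterior of $K$. It is irreducible, and its boundary $T$ is an incompressible torus.

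By Lemma \ref{surgery}, $M$ is obtained by surgery from $S\times(\R/2n\Z)$, and $\Sigma_n(K)=M(\mu)$ with $\mu=\{\mathrm{pt}\}\times(\R/2n\Z)$. The \emph{pages} $P_j=S\times\{j\}$ cut $M$ into \emph{blocks} $M_j$, where $M_j$ has floor $P_j$ and ceiling $P_{j+1}$. The cylinders of $M_j$ are those whose cores are surgered in $M_j$. They are horizontal for $j$ even and vertical for $j$ odd.

We assign a direction $u_j$ to each page. The first six are
\[
\begin{array}{c|cccccc}
j&0&1&2&3&4&5\\ \hline
u_j&(0,1)&(1,1)&(1,0)&(1,0)&(1,-1)&(0,-1).
\end{array}
\]
We set $u_j=-u_{j-6}$ for $6\leq j\leq11$, and $u_j=(0,1)$ for $12\leq j\leq 2n$. Thus $u_j$ makes exactly one clockwise turn, in steps of $0$ or $\pi/4$. This is the only place where we use $n\geq 6$.

The block $M_j$ is \emph{idle} if $u_j$ is parallel to its cylinders. This happens for $j=2,5,8,11$ and for odd $j>12$, and then $u_{j+1}=u_j$. The other blocks are \emph{active}. For an active block, let $e_j$ be the unit vector parallel to the cylinders with $\det(e_j,u_j)=1$. One checks that
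\[
u_{j+1}=u_j+k_je_j,\qquad\text{where } k_j=1 \text{ for } j<12 \text{ and } k_j=0\text{ for } j\geq12.
\]

\textbf{Discs in an idle block.} We take the rectangles $\alpha\times[j,j+1]$, where $\alpha$ is an arc of direction $u_j$. We call their floor and ceiling arcs \emph{leading}.

\smallskip
\textbf{Discs in an active block.} Change coordinates by an element of $\mathrm{SL}_2(\Z)$ so that $e_j=(1,0)$ and $u_j=(0,1)$. Let $C$ be the cylinder of a vertex $v$, and put $a=a_v$ and $d=\deg v$.

The lower boundary of $C$ consists of $d$ arcs of direction $e_j$, alternating with $d$ arcs of $\partial S$ that we call \emph{corners}. The same holds for the upper boundary. In the universal cover of $C$, number the corners from left to right so that the arcs of direction $u_j$ join corners with the same number. An arc from the lower corner $m$ to the upper corner $m+s$ has \emph{shift} $s$.

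Take $ad$ disjoint arcs of shift $0$ in $C$: one at each corner, except for one corner where we take $1+(a-1)d$ parallel copies. Call their lifts $\alpha_i$, $i\in\Z$, from left to right. Let $\beta_i$ run from the initial point of $\alpha_i$ to the final point of $\alpha_{i+d}$. The $\beta_i$ are disjoint.

We call $\alpha_i$ and $\beta_i$ \emph{leading} if $\alpha_i$ is the rightmost arc at its corner. Then:
\begin{itemize}
\item every $\beta_i$ has shift at least $0$, and every leading $\beta_i$ has shift at least $1$;
\item consecutive leading indices differ by $1$ modulo $d$, so each residue class modulo $d$ contains exactly one leading index modulo $ad$.
\end{itemize}

Put the $\alpha_i$ on the floor and the $\beta_i$ on the ceiling, and join their endpoints by vertical segments. By the description in Section \ref{sec:back}, we obtain $d$ meridians of the solid torus $W$ that lies over $C$, one for each residue class. We take $d$ disjoint discs in $W$ bounded by these meridians. Each disc has $a$ floor arcs and $a$ ceiling arcs, and exactly one of each is leading.

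\smallskip
\textbf{Position on the pages.} On $P_{j+1}$ we see the \emph{incoming} arcs, which are the ceiling arcs of $M_j$, and the \emph{outgoing} arcs, which are the floor arcs of $M_{j+1}$. The outgoing arcs form bundles of parallel copies of the arcs of direction $u_{j+1}$. Each of these $N$ arcs occurs, and the rightmost copy in each bundle is leading.

We isotope the discs near the pages so that all arcs are straight, except that parallel copies are slightly displaced. Within a family of parallel arcs of direction $u_{j+1}$ we use the following order from left to right:
\begin{equation}\label{order}
\text{non-leading incoming arcs;}\quad\text{outgoing arcs;}\quad\text{the leading incoming arc.}
\end{equation}
The first and last groups may be empty. If the last one is not, we call the strip between the leading outgoing arc and the leading incoming arc a \emph{step}. No arc crosses a step, since it would have to cross both an incoming and an outgoing arc.

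Co-orient the pages upwards, and co-orient the discs to the right of their floor and ceiling arcs. Smoothing the union of all pages and discs gives a co-oriented branched surface $B_0$. The cusp direction points out of the discs, and on a page
\begin{equation}\label{cusp}
\text{it points left along incoming arcs and right along outgoing arcs.}
\end{equation}

\begin{lemma}\label{regions}
The complement of $\partial B_0$ in $T$ consists of bigons, and $B_0$ satisfies conditions (1) and (2) of Proposition \ref{crit}.
\end{lemma}

\begin{proof}
A component of $T\setminus\partial B_0$ lies between two pages and two consecutive vertical segments. Each of the two segments contributes one cusp, so the component is a bigon.

In an idle block the regions are the solid tori $W$. Their two sutures are parallel to $c_v$ and meet a meridian $a_v$ times.

In an active block, cut along the rectangles over the arcs of direction $e_j$. The discs then divide each $W$ into $d$ balls. In such a ball, $R_-$ is the disc on the left together with $a$ strips of the floor, and $R_+$ is the disc on the right together with $a$ strips of the ceiling. Both are discs, so the ball is a product.

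The gap between $\alpha_i$ and $\alpha_{i+1}$ contains arcs of direction $e_j$ only when $i$ is leading, and then it contains two. So the suture of each ball contains exactly two of the cutting rectangles. After regluing, each region is an annulus times an interval. This proves (1).

Every disc meets a closed positive transversal inside its block. In an active block we use a copy of $c_v$ just above the floor. In an idle block we use a copy of a core of the other family. The regions of a block are connected to each other through the discs, so they lie in one strongly connected component of the dual graph. Finally, the page $P_{j+1}$ gives an edge from a region of $M_j$ to a region of $M_{j+1}$. This proves (2).
\end{proof}

\subsection{Removing the sink discs}\label{sub:sink}

By \eqref{cusp}, the steps are sink discs. We show that there are no others, and then we split them.

\begin{lemma}\label{outlets}
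Every sector of $B_0$ that is not a step has an outlet.
\end{lemma}

\begin{proof}
All floor and ceiling arcs of a disc are outlets of that disc. Let $\sigma\subset P_{j+1}$ be a sector without outlets. By \eqref{cusp}, it lies to the right of each outgoing arc in its boundary, and to the left of each incoming arc in its boundary. If $\sigma$ lies in the thin strip between two adjacent parallel arcs, then \eqref{order} shows that it is a step. Suppose it does not.

If $M_j$ is idle, then $\sigma$ is a cylinder lying to the right of leading incoming arcs. This is a contradiction.

So let $M_j$ be active, and use the coordinates above. The outgoing arcs have shift $k_j$. The rightmost arc that starts at any lower corner is the leading incoming one, by \eqref{order} and because its shift is at least $1\geq k_j$. Each arc of direction $e_j$ starts at a lower corner of some cylinder. The sector containing it therefore lies to the right of an incoming arc, and it has an outlet.

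Hence $\sigma$ lies inside a single cylinder. Up to the small displacements, it is a convex polygon whose left sides are outgoing and whose right sides are incoming. At its highest vertex a left side and a right side converge, so the right side has shift less than $k_j$. Therefore $k_j=1$ and the right side has shift $0$.

Arcs of shifts $0$ and $1$ do not cross. So the left side joins the corners $m$ and $m+1$, for some $m$, and the right side starts at the lower corner $m+1$. The leading incoming arc that starts at the corner $m$ is disjoint from this right side, and so it has shift exactly $1$. By \eqref{order} it separates $\sigma$ from the outgoing arcs that start at $m$. This is a contradiction.
\end{proof}

Call a disc \emph{thin} if it has a single floor arc and a single ceiling arc, and both border steps. A \emph{staircase} is a maximal sequence
\[
\text{step},\ \text{thin disc},\ \text{step},\ \dots,\ \text{thin disc},\ \text{step}
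\]
in which consecutive terms are adjacent. It may consist of a single step.

\begin{lemma}\label{short}
A staircase does not close up, and it has at most four steps.
\end{lemma}

\begin{proof}
There are no thin discs in $M_j$ for $j\geq12$, because the ceiling of an active block with $k_j=0$ contains no steps.

A thin disc in an active block has $a_v=1$, so its ceiling arc has shift $\deg v$. As this arc borders a step, $\deg v=1$. Suppose that a staircase contains thin discs in both $M_{3m}$ and $M_{3m+1}$. The step between them is a diagonal of a square, and both cylinders through that square have $a_v=\deg v=1$. Then $K$ is a trefoil, which we have excluded.

Any four consecutive blocks include either a block with $j\geq 12$ or a pair $M_{3m},M_{3m+1}$. So a staircase has at most three thin discs.
\end{proof}

Consider a staircase with $h$ steps. It contains no triple points, so near it $B_0$ is the product of a train track and an interval. This train track has a main line, which climbs from the disc below the staircase to the disc above it. At the $i$-th step, the part of the page on the right joins the main line at a switch $r_i$. Then the part of the page on the left leaves it at a switch $\ell_i$.

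The branches at the $r_i$ lie on one side of the main line and those at the $\ell_i$ on the other. We can therefore split the track so as to change the order of the switches along the main line
\[
\text{from}\quad r_1,\ell_1,r_2,\ell_2,\dots,r_h,\ell_h\quad\text{to}\quad \ell_1,\dots,\ell_h,r_1,\dots,r_h.
\]
Let $B$ be the branched surface obtained from $B_0$ by doing this at every staircase.

\begin{lemma}\label{split}
The complement of $\partial B$ in $T$ consists of bigons, and $B$ satisfies conditions (1)--(3) of Proposition \ref{crit}.
\end{lemma}

\begin{proof}
The splitting changes neither the regions nor the bigons, and curves transverse to $B_0$ remain transverse. By Lemma \ref{regions}, only (3) needs proof.

Each new sector between two consecutive switches of a main line lies just above some $\ell_i$ or just below some $r_i$. It has an outlet at that switch. The page sectors other than the steps keep the outlets given by Lemma \ref{outlets}.

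A disc that is not thin loses its outlet only along arcs that border steps. If it has more than one floor arc, then one of them is not leading, and this is still an outlet. Otherwise one of its two arcs does not border a step, and that arc is still an outlet.
\end{proof}

\subsection{Boundary train tracks}\label{sub:track}

We use the coordinates $(\theta,t)$ on $T=\partial S\times(\R/2n\Z)$. We orient $\partial B_0$ so that the boundaries of the pages run in the direction of increasing $\theta$. At the initial point of an arc this is the direction to the left. The segments over initial points of arcs then run upwards, and those over final points run downwards.

For a suitable sign convention, the intersection number of a closed curve with $\mu$ is its total change in $\theta$ divided by $2\pi N$.

\begin{lemma}\label{cycles}
The train track $\partial B$ carries closed curves $U$ and $Z$ with $U\cdot\mu<0<Z\cdot\mu$.
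\end{lemma}

\begin{proof}
\emph{The curve $U$.} Start at the initial point of a leading outgoing arc on $P_j$. Go up to the initial point of the corresponding leading incoming arc on $P_{j+1}$. Then move left along $\partial P_{j+1}$, without leaving the corner, to the initial point of a leading outgoing arc. Repeat.

Each such move changes $\theta$ by the angle from $u_j$ to $u_{j+1}$, up to small displacements that cancel in the sum. So $2n$ moves change $\theta$ by $-2\pi$. After $2nN$ moves we have a simple closed curve $U$ with $U\cdot\mu=-1$. It follows the main line of each staircase, so it is carried by $\partial B$. It is disjoint from the downward segments.

\smallskip
\emph{The curve $Z$.} Consider an infinite forward path $\gamma$ in $\partial B$ that starts on a page and, whenever it has a choice, takes the branch coming from a page. We also regard $\gamma$ as a path in $\partial B_0$. It can leave a page only at a step. At the final end of a step it can only be forced downwards. At the initial end it is forced upwards along $U$.

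In the latter case $\gamma$ joins the main line of a staircase at some $r_i$. It follows the main line, and then the disc above it, to the next page. There it leaves $U$ on the left, either along the page or at the switch $\ell_1$ of the next staircase. By Lemma \ref{short} it has climbed through at most four blocks.

In summary, $\gamma$ goes up only along $U$. Whenever it meets $U$, it crosses $U$ in the direction of increasing $\theta$, and climbs through at most four blocks while doing so.

Lift to the universal cover of $T$. Let $\vartheta(t)$ be the continuous, non-increasing, piecewise linear function whose value at each integer $j$ is an argument of $u_j$, with $\vartheta(j)-\vartheta(j+1)\in\{0,\pi/4\}$. The lifts of $U$ are spaced $2\pi$ apart and stay at bounded distance from the translates of the graph $\theta=\vartheta(t)$. After $p$ crossings we therefore have
\[
\theta=2\pi p+\vartheta(t)+O(1)
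\]
along $\gamma$. The term $\vartheta(t)$ drops by at most $\pi$ during each crossing, and it never drops otherwise.

If there are infinitely many crossings, it follows that $\theta\to+\infty$. If there are finitely many, then $\gamma$ eventually stops climbing. It cannot stay on one page, because every page meets $U$. So $t\to-\infty$, and again $\theta\to+\infty$.

As $\partial B$ is finite, $\gamma$ contains a closed subpath along which $\theta$ increases. We take this subpath as $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The trefoil is covered by \cite[Theorem 1.2]{GL}. In all other cases, Lemmas \ref{split} and \ref{cycles} show that $B$ satisfies the hypotheses of Proposition \ref{crit}. Hence $\Sigma_n(K)=M(\mu)$ has a co-orientable taut foliation. By \cite{OS1,Bow,KR} it is not an $L$-space.
\end{proof}

\section{$L$-spaces}\label{sec:L}

It remains to see that the bound is sharp in genus one. The following result is not new. It is due to Peters \cite{Pe} for $n=3$, to Teragaito \cite{Te} for $n=4$ and, as far as we know, to unpublished work of Hori for $n=5$. We include a short proof for completeness.

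\begin{proposition}\label{Lsp}
If $k,\ell\geq1$ and $2\leq n\leq5$, then $\Sigma_n(K_{[2\ell,-2k]})$ is an $L$-space.
\end{proposition}

\begin{proof}
Here $S$ is a once-punctured torus. Let $c_0,\dots,c_{2n-1}\subset\partial(S\times D^2)$ be the surgery curves, one in each block. Take a subset $J\subset\{0,\dots,2n-1\}$ containing indices of both parities, and integers $b_j\geq1$ for $j\in J$. Let $X(J,b)$ be obtained from $S\times D^2$ by attaching $2$-handles along the $c_j$, $j\in J$, with framings $-b_j$. We show by induction on $\sum b_j$ that $Y(J,b)=\partial X(J,b)$ is an $L$-space. By Lemma \ref{surgery} this proves the proposition.

We have $H_1(X(J,b))=0$ and $H_2(X(J,b))=\ker(\Z^J\to H_1(S))$. When $J$ contains all indices and all $b_j=1$, the intersection form $q$ is the symmetrised Seifert form of the torus link $T(3,n)$. It is negative definite, of type $A_2$, $D_4$, $E_6$ or $E_8$. In general the intersection form is a restriction of $q-\sum(b_j-1)x_j^2$, so it is again negative definite. The absolute value of its determinant is $|H_1(Y(J,b))|$.

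Suppose that all $b_j=1$. Then $Y(J,b)$ is the double branched cover of a non-split positive $3$-braid closure with definite symmetrised Seifert form. Such a link is trivial or a connected sum of links of type $A$, $D$ or $E$ \cite{Baa}. So $Y(J,b)$ is a connected sum of spherical manifolds, and hence an $L$-space \cite{OS2}.

Suppose now that $b_j\geq2$ for some $j$, and let $b'$ be obtained by lowering $b_j$ by one. If $j$ is the only index of its parity in $J$, then its $2$-handle cancels a $1$-handle that no other $2$-handle runs over. In this case $Y(J,b)\cong Y(J,b')$.

Otherwise $x_j$ is a primitive linear form on $H_2(X(J,b))$, with kernel $H_2(X(J\setminus\{j\},b))$. Expanding the determinant gives
\[
|H_1(Y(J,b))|=|H_1(Y(J,b'))|+|H_1(Y(J\setminus\{j\},b))|.
\]
These three manifolds form a surgery triad, and the last two are $L$-spaces by induction. By \cite[Proposition 2.1]{OS2}, so is the first.
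\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Up to mirroring, $K$ is $K_{[2\ell,2k]}$ or $K_{[2\ell,-2k]}$ with $k,\ell\geq1$. In the first case every $\Sigma_n(K)$ is the double branched cover of a non-split alternating link \cite{MV}, and so it is an $L$-space \cite{OS3}; see also \cite{GL}. In the second case $\Sigma_n(K)$ is an $L$-space for $n\leq5$, by Proposition \ref{Lsp}, and it has a co-orientable taut foliation for $n\geq6$, by Theorem \ref{main}. Since $L$-spaces have no co-orientable taut foliations, the three conditions are equivalent.
\end{proof}

\end{document}
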